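# A compact relaxation stronger than the whole cycle hierarchy, and an 11/24-approximation for Maximum Planar Subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimani and Wiedera introduced a hierarchy of cycle-based linear relaxations for Maximum Planar Subgraph. We give one polynomial-size linear program that implies the cycle constraints of all its levels, and also a version of them with a separate length bound for each edge. Every level of the hierarchy has integrality gap exactly 3, whereas our program has gap at most 24/11. The proof gives a deterministic 11/24-approximation algorithm. This raises the best known ratio from 4/9 + 1/747 to 4/9 + 1/72.

## 1. Previous work and the new result

Let $G=(V,E)$ be a simple, connected, nonplanar graph with $n$ vertices and $m$ edges. Let $\operatorname{mps}(G)$ be the largest number of edges in a planar subgraph of $G$.

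The variable $x_e\in[0,1]$ indicates that the edge $e$ is kept. For a set $F$ of vertex pairs, put $x(F)=\sum_{e\in F\cap E}x_e$. The *integrality gap* of a relaxation is the supremum over $G$ of $\max x(E)/\operatorname{mps}(G)$. Euler's bound $x(E)\le 3n-6$ and a spanning tree give the trivial bound 3.

**Relaxations.** The Kuratowski model [JM] requires $\sum_{e\in H}(1-x_e)\ge1$ for every subdivision $H\subseteq G$ of $K_5$ or $K_{3,3}$. It also contains Euler's bound, with $2n-4$ in place of $3n-6$ if $G$ is bipartite.

The cycle model $\mathrm{CM}_D$ of Chimani and Wiedera [CW] adds a variable $w_\alpha\in[0,1]$ for every cycle $\alpha$ of length at most $D$, and the constraints

$$\sum_{\alpha\ni e}w_\alpha\le 2x_e\qquad(e\in E),\tag{1}$$

$$(D-1)\,x(E)\le (D+1)(n-2)+\sum_{|\alpha|\le D}(D+1-|\alpha|)\,w_\alpha .\tag{2}$$

Their main results are that (2) is valid and that $\mathrm{CM}_{D+1}$ is stronger than $\mathrm{CM}_D$. Level $D$ can have $\Theta(n^D)$ variables, and they prove no bound on the gap. They ask whether each edge can be given its own maximum cycle length.

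**Approximation.** Călinescu, Fernandes, Finkler and Karloff [CFFK] obtained the ratio $4/9$ from maximum triangular cacti. Chalermsook, Schmid and Uniyal [CSU] gave another proof. The best previous ratio I know of is $4/9+1/747\approx0.4458$, due to Călinescu and Uniyal [CU].

**Theorem 1.** There is an explicit linear program $\mathcal R(G)$, with $O(n^3m+m^3)$ variables and constraints, that has the following properties.

**(a) Validity.** The incidence vector of every inclusion-maximal planar subgraph of $G$ is feasible.

**(b) All levels at once.** For every feasible $x$ there are weights $w_\alpha\in[0,1]$ on the cycles of $G$ that satisfy (1) and, for every $\ell\in\mathbb R^E_{\ge0}$,

$$\sum_{e}(1-2\ell_e)\,x_e\le n-2+\sum_{\alpha:\ \ell(\alpha)<1}(1-\ell(\alpha))\,w_\alpha ,\tag{3}$$

where $\ell(\alpha)=\sum_{e\in\alpha}\ell_e$. Inequality (2) is the case $\ell\equiv1/(D+1)$. Together with the Kuratowski constraints, $\mathcal R(G)$ is at least as strong as every $\mathrm{CM}_D$, for all edge weights.

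**(c) Gap at most 24/11.** A deterministic polynomial-time algorithm finds a planar subgraph that has at least $\frac{11}{24}x(E)+1$ edges for every feasible $x$. In particular, Maximum Planar Subgraph can be approximated within $11/24\approx0.4583$.

**(d) Strict improvement.** Every $\mathrm{CM}_D$ has integrality gap exactly 3. One family of 3-connected graphs shows this for all $D$ simultaneously.

Taking $\ell_e=1/(D_e+1)$ in (3) gives a cycle constraint with an independent length bound $D_e$ for each edge. Part (c) concerns the unweighted problem and does not use the Kuratowski constraints.

**Credit for ideas.** The use of cacti comes from [CFFK]. Diamonds were proposed for this problem in [CS, CSU]. Attaching vertices to the edges of a forest resembles the spruces of [CFKZ]. Lemma 4 uses the token counting and chain refinement of iterative rounding [LRS, LOSZ].

## 2. The relaxation

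The program has variables $x_e\in[0,1]$ for the edges and $c_\tau\ge0$ for the triangles of $G$. Write $T=\sum_\tau c_\tau$, and let $E(U)$ be the set of edges inside $U$. The constraints are:

- **(R1)** $x(E(U))\le3|U|-6$ for all $U\subseteq V$ with $|U|\ge3$.
- **(R2)** $c_\tau\le x_e$ whenever $e\in\tau$, and $\sum_{\tau\ni e}c_\tau\le2x_e$ for all $e$.
- **(R3)** $2x(E)\le4(n-2)+T$.
- **(R4)** There are weights $w_\alpha\in[0,1]$ on *all* cycles of $G$ that satisfy (1) and $\sum_\alpha w_\alpha\ge x(E)-n+2$.

Inequalities of the types (R1)–(R3) already occur in [CW], some as optional cuts. What is new is (R4) with its compact formulation, and the guarantee for the combination.

We use one elementary fact twice.

> $(*)$ A vector with entries in $[0,1]$ and sum at most 2 is a convex combination of incidence vectors of sets of size at most 2.

**Lemma 2.** Conditions (R1)–(R4) can be expressed with $O(n^3m+m^3)$ variables and linear constraints.

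*Proof.* **(R1).** Fix a set $X$ of three vertices. Split each $x_e$ into nonnegative shares, given to the ends of $e$ outside $X$ and to a common pool. Require that the pool and each vertex outside $X$ receive at most 3.

By the max-flow min-cut theorem, this is possible exactly when $x(F)\le3+3|V(F)\setminus X|$ for all $F\subseteq E$. That is (R1) for all $U\supseteq X$. We impose this system for every $X$.

**(R4).** Order the edges. Let $\mathcal A_e$ be the family of cycles whose last edge is $e$. For $f<e$, split $\mathcal A_e$ into the family $\mathcal A^+_{ef}$ of cycles containing $f$ and the family $\mathcal A^-_{ef}$ of cycles avoiding $f$.

For each of these families $\mathcal A$, consider the following condition on $(\lambda,z)\ge0$, where $\chi^\alpha$ is the incidence vector of $\alpha$:

$$z\ge\sum_{\alpha\in\mathcal A}w_\alpha\chi^\alpha\quad\text{for some }w\ge0\text{ with }\sum_{\alpha\in\mathcal A}w_\alpha=\lambda .\tag{4}$$

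It has a flow formulation of size $O(m)$.

- For $\mathcal A_e$, require $z_e\ge\lambda$ and a flow of value $\lambda$ between the ends of $e$ that uses only earlier edges, with capacities $z$.
- For $\mathcal A^-_{ef}$, do the same and also forbid $f$.
- For $\mathcal A^+_{ef}$, keep the edges up to $e$, and subdivide $e$ and $f$. Both halves of a subdivided edge inherit its capacity. Require a flow of value $2\lambda$ between the two new vertices, with capacities $z$, that sends at most $\lambda$ through each original vertex.

In the last case, for $\lambda>0$, the flow divided by $\lambda$ is a convex combination of integral flows. Each of these contains two internally disjoint paths, which form a cycle through $e$ and $f$. Conversely, each such cycle gives an integral flow.

Impose (4) on $(\lambda_e,z^e)$ for $\mathcal A_e$, and on $(\lambda_{ef},z^{ef\pm})$ for $\mathcal A^\pm_{ef}$, with the same $\lambda_{ef}$ for both signs. Require that all the vectors $z$ sum to at most $2x$, and that

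$$\lambda_e+\sum_{f<e}\lambda_{ef}\le1\quad(e\in E),\qquad \sum_e\lambda_e+2\sum_{f<e}\lambda_{ef}\ge x(E)-n+2 .$$

Given a solution of this system, add up the cycle weights from (4). The families $\mathcal A^+_{ef}$ and $\mathcal A^-_{ef}$ are disjoint, so a cycle with last edge $e$ gets weight at most $\lambda_e+\sum_f\lambda_{ef}\le1$. Thus (R4) holds.

Conversely, let $w$ satisfy (R4). By (1) and $(*)$, its restriction to $\mathcal A_e$ is a convex combination of sets of at most two cycles. Assign the one-cycle sets to $\lambda_e$. Assign each two-cycle set to $\lambda_{ef}$, where $f$ is an edge lying in exactly one of the two cycles. This gives a solution of the system. ∎

**Proof of Theorem 1(b).** Take $w$ from (R4). Then

$$x(E)-n+2\le\sum_\alpha w_\alpha=\sum_\alpha \ell(\alpha)w_\alpha+\sum_\alpha(1-\ell(\alpha))w_\alpha .$$

By (1), the first sum on the right is at most $2\sum_e\ell_ex_e$. Dropping the nonpositive terms of the second sum gives (3).

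The restriction of $w$ to cycles of length at most $D$ therefore satisfies (1) and (2). Euler's bound follows from (R1), and its bipartite version follows from (R3). ∎

**Proof of Theorem 1(a).** A maximal planar subgraph $H$ is connected and spanning. Embed each of its 2-connected blocks in the plane, and let $\mathcal F$ be the set of all facial cycles of these blocks. Each edge lies in at most two members of $\mathcal F$.

A block that is a cycle contributes one member, which equals its cyclomatic number. Every other 2-connected block contributes its cyclomatic number plus one.

A block of the second kind exists. Otherwise $H$ is outerplanar, and adding any edge of $G$ keeps it planar, contradicting maximality. Hence $|\mathcal F|\ge|E(H)|-n+2$.

Let $w$ be the incidence vector of $\mathcal F$, and let $c$ be its restriction to triangles. Then (R1), (R2) and (R4) hold. Constraint (R3) is (2) for $D=3$, which we have just derived from (R4). ∎

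**Proof of Theorem 1(d).** Take a 3-connected graph with girth $g\ge16$ and $n$ vertices. It is well known that such graphs exist with arbitrarily large girth. Form $G$ by making $k=\lceil3\sqrt n\rceil$ of its vertices into a clique. By Euler's formula,

$$\operatorname{mps}(G)\le\frac{g}{g-2}\,n+3k=(1+o(1))\,n\qquad(g\to\infty).$$

Let $p=(3n-6)/\binom k2\le3/4$. Put $x_e=p$ on the clique and $x_e=0$ elsewhere, so that $x(E)=3n-6$. Every Kuratowski subdivision has at least nine edges, so all Kuratowski constraints hold.

Give each triangle of the clique the weight $2p/(k-2)\le 1$. Then (1) holds, and the total weight is $2n-4=x(E)-n+2$. Thus (R4) holds, and with it (2) for every $D$. So every $\mathrm{CM}_D$ has value $3n-6$ on $G$. ∎

It remains to prove (c).

## 3. Two tools

A family of sets is a *hyperforest* if its incidence graph is a forest. Equivalently, replacing each set by a tree on that set gives a forest without repeated edges. We use the following theorem of Lovász [L]; see also [LP, Chapter 11] and [Sz].

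**Theorem 3 (Lovász).** Given a family of 3-element subsets of a set $X$, with repetitions allowed, a largest subfamily that is a hyperforest can be found in deterministic polynomial time. Its size equals the minimum of

$$|X|-|\mathcal Q|+\sum_i\left\lfloor\frac{u_i-1}{2}\right\rfloor .$$

The minimum is over all partitions $\mathcal Q$ of $X$ and all partitions of the family into nonempty groups. Here $u_i$ is the number of parts of $\mathcal Q$ met by group $i$.

The second tool is a rounding lemma. Let $P(M)$ denote the independent set polytope of a matroid $M$.

**Lemma 4.** Let $M$ be a graphic matroid on a ground set $\Omega$, and let each $g\in\Omega$ have a set $A_g$ of at most two *points*. Put

$$\mathrm{val}=\max\Big\{\sum_g|A_g|\,y_g:\ y\in P(M),\ \ \sum_{g:\,v\in A_g}y_g\le1\text{ for every point }v\Big\}.$$

In deterministic polynomial time one can find an independent set whose sets $A_g$ cover at least $\frac23\mathrm{val}$ points.

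*Proof.* To *select* a non-loop $g$ with $A_g\neq\emptyset$ means to contract $g$ and to remove the points of $A_g$ from all other sets. Call $g$ *good* if selecting it lowers val by at most $\frac32|A_g|$.

We show that a good element exists whenever $\mathrm{val}>0$. The algorithm finds one by solving the residual linear program for each $g$, selects it, and repeats. This proves the lemma.

Discard the elements with $A_g=\emptyset$. Take an optimal vertex $y$ and restrict $\Omega$ to its support. Call $g$ a *single* if $|A_g|=1$ and a *double* if $|A_g|=2$.

**Layers.** By standard uncrossing [LRS], there is a chain $\emptyset=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_p$ of sets with $y(C_j)=\operatorname{rank}(C_j)$ whose incidence vectors span those of all tight rank constraints. Put $C_{p+1}=\Omega$, and call the sets $C_j\setminus C_{j-1}$ *layers*.

Call the first $p$ layers *tight*. On each tight layer, $y$ sums to a positive integer. Subtracting $y(C_{j-1})=\operatorname{rank}(C_{j-1})$ from the rank inequalities shows that $y\in P(M')$, where

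$$M'=\bigoplus_{j=1}^{p+1}(M|C_j)/C_{j-1}.$$

Every independent set of $M'$ is independent in $M$.

**The cost of selecting $g$.** Write $y$ as a convex combination of independent sets of $M'$. Delete $g$ from the sets containing it. From each other set, delete at most one element, in the layer of $g$, so that $g$ could be added.

This yields a point $y'\in P(M/g)$. The decreases $\delta_h=y_h-y'_h\ge0$, for $h\ne g$, are supported on the layer of $g$ and sum to at most $1-y_g$.

Removing the points of $A_g$ lowers the objective by at most $|A_g|$, and this includes the whole contribution of $g$. Hence $g$ is good if

$$\Delta:=\sum_{h\ne g}|A_h|\,\delta_h\le|A_g|/2 .$$

This holds in each of the following cases.

1. Some $g$ has $y_g=1$. Then $\Delta=0$.
2. Some double $g$ has $y_g\ge1/2$. Then $\Delta\le2(1-y_g)\le1$.
3. Some layer contains exactly one or two doubles. Let $g$ be a double of largest value in it. The other double, if any, decreases by at most $y_g$. So $\Delta\le(1-y_g)+y_g=1$.
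4. Some tight layer consists of two singles. One of them has $y_g\ge1/2$, and then $\Delta\le1/2$.

**One of the cases occurs.** Suppose not. Then every tight layer has at least three elements. If it has exactly three, they are all singles or all doubles.

Call a point *tight* if its constraint holds with equality. A tight point lies in at least two of the sets $A_g$. If it lies in exactly two, one of them belongs to a single.

Give each element $g$ three tokens. It passes one token to its layer and $2/|A_g|$ tokens to each point of $A_g$. Every tight layer and every tight point receives at least three tokens. So if there are $q$ tight points, then $p+q\le|\Omega|$.

These $p+q$ equations determine the vertex $y$. Hence $p+q=|\Omega|$, and the equations are linearly independent. Moreover, all tokens go to tight layers and tight points, and every tight layer has exactly three elements.

The rows of the tight points therefore sum to the nonzero vector $(|A_g|)_{g\in\Omega}$. This vector is constant on each layer, so it is a linear combination of the rows of the tight layers. That contradicts linear independence. ∎

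## 4. The algorithm

A *diamond* is the union of two triangles that share an edge. Consider a family of edges, triangles and diamonds of $G$ whose vertex sets form a hyperforest. Its *gain* is the number of its triangles plus twice the number of its diamonds.

The members of the family are the blocks of their union, so the union is outerplanar. Adding edges of $G$ between components gives a connected spanning planar subgraph with $n-1+\text{gain}$ edges.

Let $\mathcal P$ be a partition of $V$ into *classes*. A subgraph is *rainbow* if its vertices lie in distinct classes. A family of rainbow subgraphs is *$\mathcal P$-independent* if the sets of classes they meet form a hyperforest. Let $\nu(\mathcal P)$ be the largest size of a $\mathcal P$-independent family of rainbow triangles. It is computable by Theorem 3.

Merging two classes cannot increase $\nu$, and it lowers $\nu$ by at most one. Indeed, if a hyperforest connects the two classes, it suffices to delete one triple on the connecting path.

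**Step 1.** Start with the partition into singletons, and compute a largest independent family of triangles. This is the *first candidate*.

**Step 2.** While merging some two classes lowers $\nu$, merge them. Let $\mathcal P$ be the final partition, and put

$$r=n-|\mathcal P|,\qquad b=\nu(\mathcal P).$$

The first candidate has gain $r+b$. From now on, "rainbow" refers to $\mathcal P$. A class is *big* if it has at least two vertices. Let $K$ be the set of all vertex pairs that lie inside a class.

**Step 3.** Compute a $\mathcal P$-independent family $N$ of $b$ rainbow triangles. As long as possible, replace a triangle of $N$ by a rainbow diamond that meets its three classes, keeping $N$ $\mathcal P$-independent. Let $d$ be the number of replacements.

**Step 4.** Let $S$ be the set of vertices that lie in a big class or in some rainbow triangle of $G$. Put $I=V\setminus S$.

Let $\Omega$ consist of all pairs $(e,A)$ such that $e\in E\cap K$, $A\subseteq I$, $|A|\le2$, and each vertex of $A$ forms a triangle with $e$. Regard $(e,A)$ as a parallel copy of $e$ with point set $A$, and apply Lemma 4. Let $h$ be the number of covered points.

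Assign each covered point to one selected pair $(e,A)$ that contains it, and join it to both ends of $e$. Each selected edge thus becomes an edge, a triangle or a diamond. These subgraphs together with $N$ form the *second candidate*.

The second candidate is a hyperforest. The selected edges form a forest inside the classes, $N$ is $\mathcal P$-independent, and each covered point lies in only one member. Its gain is $b+d+h$.

**Step 5.** Take the candidate of larger gain and extend it to a connected spanning subgraph.

All steps take deterministic polynomial time.

**Theorem 5.** For all $x\in[0,1]^E$ and $c\ge0$ satisfying (R1) and (R2),

$$3T\le10\,(r+b)+6\,(b+d+h).$$

Hence the algorithm has gain at least $3T/16$.

**Proof of Theorem 1(c), given Theorem 5.** By (R3) and $x(E)\le3(n-2)$, the output has at least

$$n-1+\frac{3T}{16}\ \ge\ \frac38\,x(E)+\frac{n-2}{4}+1\ \ge\ \frac{11}{24}\,x(E)+1$$

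edges. By part (a), we may take $x(E)=\operatorname{mps}(G)$. ∎

## 5. Proof of Theorem 5

We prove two inequalities:

$$T\le2|S|+3h,\tag{5}$$

$$T+4|S|\le10r+16b+4d.\tag{6}$$

Twice (5) plus (6) gives $3T\le10r+16b+4d+6h$, which implies the theorem.

### 5.1 Proof of (5)

A vertex $v\in I$ is a singleton class and lies in no rainbow triangle. So every triangle containing $v$ consists of $v$ and an edge $e\in K$. Write it as $e+v$. Put

$$t_v=\sum_{\tau\ni v}c_\tau,\qquad Z=\sum_{v\in I}\min\{1,t_v/3\}.$$

**First, $h\ge\frac23Z$.** For each triangle $e+v$ with $v\in I$, let $z_{e,v}=c_{e+v}/\max\{3,t_v\}$. By (R2),

$$z_{e,v}\le x_e/3,\qquad\sum_vz_{e,v}\le2x_e/3 .$$

By $(*)$, scaled by $x_e/3$, there are numbers $y_{(e,A)}\ge0$ with

$$\sum_Ay_{(e,A)}=x_e/3,\qquad\sum_{A\ni v}y_{(e,A)}=z_{e,v}.$$

By (R1) and $x\le1$, we have $x(E(U))/3\le|U|-1$ for every nonempty $U$. So $x/3$ lies in the forest polytope, and $y$ lies in the matroid polytope of Step 4.

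The load of a point $v$ is $\sum_ez_{e,v}=\min\{1,t_v/3\}$. Thus $y$ is feasible in Lemma 4 and has value $Z$. This gives $h\ge\frac23Z$.

**Second, $T\le2|S|+2Z$.** Let

$$W=S\cup\{v\in I:t_v\ge3\},\qquad T'=\sum_{v\notin W}t_v .$$

A triangle not contained in $W$ has exactly one vertex outside $W$ and one edge inside $W$. Summing the second part of (R2) over $E(W)$ gives

$$3(T-T')+T'\le2x(E(W))\le6|W| .$$

Hence $T\le2|W|+\frac23T'=2|S|+2Z$. Together with $h\ge\frac23Z$, this proves (5). ∎

### 5.2 Groups of rainbow triangles

Apply Theorem 3 to the rainbow triangles, viewed as triples on the ground set $\mathcal P$. Every optimal $\mathcal Q$ consists of singletons. Otherwise, merging two classes in one part of $\mathcal Q$ would lower the minimum, and Step 2 would not have stopped.

The rainbow triangles can therefore be partitioned into groups, with group $i$ meeting $u_i\ge3$ classes, such that

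$$b=\sum_ik_i,\qquad k_i=\lfloor(u_i-1)/2\rfloor\ge1 .$$

Note that $u_i\le2k_i+2$. Choose such a partition with as few groups as possible.

*Two groups share at most one class.* Otherwise their union would meet at most $u_i+u_j-2\le2(k_i+k_j)+2$ classes, and we could unite them without increasing the sum.

A $\mathcal P$-independent family contains at most $k_i$ triangles of group $i$. So the initial family $N$ contains exactly $k_i$ of them. If a diamond replaces $\tau$ in Step 3, then each of its two triangles shares at least two classes with $\tau$. Both therefore belong to the group of $\tau$.

Say that a group *has a diamond* if two of its triangles form a rainbow diamond. We distinguish four types of group:

- *pure*: it meets no big class;
- *multiple*: it meets at least two big classes;
- *light*: it meets exactly one big class, has $u_i=4$, and has no diamond;
- *ordinary*: it meets exactly one big class and is not light.

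A pure or ordinary group with $u_i=4$ has a diamond. For a pure group this is because any two triangles on four vertices share an edge. Call a pure or ordinary group with $u_i=4$ *stuck* if its one triangle in $N$ was never replaced.

For a stuck group, replacing this triangle by the group's diamond would create a cycle in the incidence graph. Therefore:

> $(**)$ The four classes of a stuck group lie in one component of the final hyperforest $N$.

Put $\rho_i=u_i-2$ for multiple groups, and $\rho_i=u_i-1$ for all other groups.

Let $U_i$ be the set of vertices of the triangles in group $i$. Let $E_i$ be the set of all pairs in $U_i$ whose ends lie in different classes. The sets $E_i$ are pairwise disjoint, and they are disjoint from $K$. Let $T_i$ be the total $c$-weight of group $i$.

**Lemma 6.** Every group satisfies $T_i\le\frac23x(E_i)$. A pure group satisfies $T_i\le2\rho_i-2$. A light group satisfies $T_i\le\frac25x(E_i)$.

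*Proof.* The first bound follows by summing the second part of (R2) over $E_i$. A pure group has $|U_i|=u_i$, so (R1) gives $T_i\le\frac23(3u_i-6)=2\rho_i-2$.

Let $uvw$ be a triangle of a light group, where $\{w\}$ is a singleton class. No other triangle of the group contains $uv$, since the two would form a rainbow diamond. Each triangle of the group has at least two vertices that are singleton classes. So it has two edges that lie in no other triangle of the group.

For each triangle $\tau$, charge $\frac25c_\tau$ to each of two such edges and $\frac15c_\tau$ to the third edge. An edge lying in only one triangle of the group receives at most $\frac25c_\tau\le\frac25x_e$. Any other edge receives at most $\frac15\cdot2x_e$. ∎

### 5.3 Proof of (6)

For a set $F$ of vertex pairs, let $V(F)$ be the set of their ends, and let $\kappa(F)$ be the number of components of $(V(F),F)$. Its graphic rank is $\operatorname{rk}(F)=|V(F)|-\kappa(F)$.

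By (R1) and $x\le1$, a component on $t\ge2$ vertices has $x$-weight at most $3t-5$. Hence

$$x(F)\le3\operatorname{rk}(F)-2\kappa(F).\tag{7}$$

For each multiple group, choose one vertex pair that joins two of its big classes. Let $J$ be the set of chosen pairs. We have $\operatorname{rk}(K)=r$. Define

$$\mu=\operatorname{rk}(K\cup J)-r,\qquad L=K\cup J\cup\bigcup_iE_i .$$

Then $V(L)=S$, and $\mu$ is at most the number of multiple groups. Adding $E_i$ to any set that contains $K\cup J$ raises its rank by at most $\rho_i$.

Let $\kappa_0$ be the number of components of $L$ that contain a big class. Then

$$\kappa(F)\ge\kappa_0\ \text{ whenever }K\subseteq F\subseteq L,\qquad \kappa(K)=\kappa(K\cup J)+\mu\ge\kappa_0+\mu.\tag{8}$$

**Bounding $|S|$.** For every stuck group, replace $E_i$ in $L$ by the three edges of its triangle in $N$. The resulting set still contains $K$ and all edges of $N$. By $(**)$, it has the same rank as $L$. So a stuck group contributes at most $2=\rho_i-1$ to the rank.

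A component of $L$ that contains no big class contains the whole set $U_i$ of some pure group. Thus $\kappa(L)\le\kappa_0+\#\text{pure}$. Since $|S|=\operatorname{rk}(L)+\kappa(L)$,

$$|S|\le r+\mu+\kappa_0+\sum_i\rho_i+\#\text{pure}-\#\text{stuck}.\tag{9}$$

**Bounding $T$.** Every triangle that is not rainbow has an edge in $K$. So (R2) gives $T\le2x(K)+\sum_iT_i$.

Let $F_1$ be the union of $K$, $J$ and the sets $E_i$ of the ordinary and multiple groups. Let $F_2$ be the union of $F_1$ and the sets $E_i$ of the light groups. Since $\frac4{15}+\frac25=\frac23$ and $\frac43+\frac23=2$, Lemma 6 gives

$$T\le\frac43x(K)+\frac4{15}x(F_1)+\frac25x(F_2)+\sum_{i\text{ pure}}(2\rho_i-2).$$

Let $\rho'$ be the sum of $\rho_i$ over the ordinary and multiple groups, and let $\rho''$ be the sum over the light groups. By (7) and (8),

$$\begin{aligned}
x(K)&\le3r-2\kappa_0-2\mu,\\
x(F_1)&\le3(r+\mu+\rho')-2\kappa_0,\\
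x(F_2)&\le3(r+\mu+\rho'+\rho'')-2\kappa_0 .
\end{aligned}$$

Substituting these bounds gives

$$T\le6r-4\kappa_0-\frac23\mu+2\rho'+\frac65\rho''+\sum_{i\text{ pure}}(2\rho_i-2).\tag{10}$$

**Combining the bounds.** Add four times (9) to (10). The terms in $\kappa_0$ cancel. Distribute the remaining term $\frac{10}{3}\mu$ among the multiple groups. We obtain

$$T+4|S|\le10r+\sum_i\gamma_i,$$

where $\gamma_i$ is bounded as in the table. The table uses $k_i\ge1$ and $u_i\le2k_i+2$.

| Group | Upper bound on $\gamma_i$ |
|---|---|
| multiple | $6\rho_i+\frac{10}3\le12k_i+\frac{10}3\le16k_i$ |
| light | $(4+\frac65)\cdot3\le16k_i$ |
| pure or ordinary, $k_i\ge2$ | $6\rho_i+2\le12k_i+8\le16k_i$ |
| pure or ordinary, $u_i=3$ | $6\cdot2+2\le16k_i$ |
| pure or ordinary, $u_i=4$, stuck | $6\cdot3+2-4=16k_i$ |
| pure or ordinary, $u_i=4$, not stuck | $6\cdot3+2=16k_i+4$ |

Each group in the last row had its triangle replaced in Step 3, so there are at most $d$ such groups. Hence $\sum_i\gamma_i\le16b+4d$. This proves (6), and completes the proofs of Theorems 5 and 1. ∎

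## 6. Remarks

**Maximum Planar Triangles.** This problem asks for a plane subgraph with the most triangular faces, and [CSU] proved the ratio $1/6$ for it. Theorem 5 does not use nonplanarity or connectivity of $G$, and it gives the ratio $3/16$. To see this, let $x$ and $c$ indicate the edges and the facial triangles of an optimal solution. (The case of a single triangle bounding two faces is trivial.) Our output is outerplanar, so all its triangles can be drawn as faces.

**Scope.** Part (d) concerns the models $\mathrm{CM}_D$ themselves, without the optional cuts of [CW]. I do not claim that the bound $24/11$ is tight, and I have not tested $\mathcal R(G)$ computationally.
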